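\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tl}[2]{\widetilde{#1}^{\,#2}}
\newcommand{\down}{{\downarrow}}
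\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otp}{otp}

\title{Determinacy and mad families at countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E15, 03E60}
\keywords{Mad families, singular cardinals, partition properties,
Axioms of Determinacy, Solovay's model}

\begin{document}

\begin{abstract}
We study maximal almost disjoint families on a singular cardinal $\kappa$
of countable cofinality, modulo the sets of size less than $\kappa$. This
is the case omitted from the classification of Chan, Jackson and Trang.
Under $\AD^+$ there is no infinite such family on $\omega_\omega$, nor on
cofinally many $\kappa<\Theta$. In contrast, under $\AD+V=L(\R)$ there is
one on every such $\kappa>\Theta$, and in Solovay's model there is one on
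every such $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns maximal almost disjoint (``mad'') families on
uncountable cardinals in the absence of the Axiom of Choice. Chan, Jackson
and Trang \cite{cjt} determined when such families exist under determinacy,
with one case excluded: the ideal of sets of size less than $\kappa$, where
$\kappa$ is singular of countable cofinality. We take up this case, adapting
the \emph{tilde operator} of Schrittesser and T\"ornquist \cite{st}. It turns
out that the cofinality of $\kappa$ no longer decides the question. Moreover,
Solovay's model and the models of $\AD^+$, which agree about mad families
on $\N$, disagree at $\omega_\omega$.

\subsection*{(A) Background}
Let $\mathcal I$ be an ideal on a set. A family of sets outside $\mathcal I$
is \emph{$\mathcal I$-almost disjoint} if the intersection of any two distinct
members lies in $\mathcal I$, and \emph{$\mathcal I$-mad} if it is maximal with
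this property.

For the ideal of finite subsets of $\N$, Mathias \cite{mathias} showed that no
infinite mad family is analytic. There are no infinite mad families in
Solovay's model (T\"ornquist \cite{toernquist}), nor under $\AD^+$ (Neeman and
Norwood \cite{nn}). Schrittesser and T\"ornquist derived their nonexistence
from the Ramsey property and a uniformization principle, first for this ideal
\cite{pnas} and then for its iterated Fubini products \cite{st}. He, Luo and
Zhang \cite{hlz} have since removed the uniformization hypothesis.

On an uncountable cardinal $\kappa$ there are two natural ideals: the bounded
sets, and the sets of size less than $\kappa$. Call a family $\cA$
\emph{trivial} if $|\cA|<\cof(\kappa)$. As usual, $\Theta$ is the supremum of
the ordinals onto which $\R$ can be mapped.

\begin{thm}[Chan, Jackson and Trang \cite{cjt}]\label{t.cjt}
Let $\mathcal I$ be the ideal of bounded subsets of $\kappa$, or let
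$\cof(\kappa)>\omega$ and $\mathcal I=[\kappa]^{<\kappa}$.

(A) Under $\AD^+$, if $\kappa<\Theta$ then every $\mathcal I$-mad family is
trivial.

(B) Under $\AD+V=L(\R)$, there is a nontrivial $\mathcal I$-mad family if and
only if $\cof(\kappa)\geq\Theta$.
\end{thm}

This leaves the question: \emph{If $\cof(\kappa)=\omega<\kappa$, for instance
if $\kappa=\omega_\omega$, can there be an infinite
$[\kappa]^{<\kappa}$-mad family?} With choice, these are the families studied
by Erd\H os and Hechler \cite{eh} and by Kojman, Kubi\'s and Shelah \cite{kks}.

\subsection*{(B) Cardinals of countable cofinality}
From now on, a \emph{mad family on $\kappa$} is a $[\kappa]^{<\kappa}$-mad
family. Our main theorem is the following.

\begin{thm}[$\ZF+\AD^+$]\label{t.no}\
\begin{enumerate}
\item There is no infinite mad family on $\omega_\omega$.
\item The uncountable cardinals $\kappa<\Theta$ of countable cofinality which
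carry no infinite mad family are cofinal in $\Theta$.
\end{enumerate}
\end{thm}

This is what Theorem~\ref{t.cjt} would lead one to expect. The next theorem
goes against that pattern.

\begin{thm}\label{t.yes}
Let $\kappa$ be an uncountable cardinal of countable cofinality. In each of the
following situations, every almost disjoint family on $\kappa$ extends to a mad
family, so that there is an infinite mad family on $\kappa$:
\begin{enumerate}
\item $\AD+V=L(\R)$ holds and $\kappa>\Theta$;
\item the universe is Solovay's model.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{t.no} follows the plan of \cite{st}. A tilde operator
turns a subset of a countable set into a subset of $\kappa$, spread over
countably many members of the given family. The operator satisfies invariance
and pigeonhole principles, and a branch lemma for trees then yields a set which
the family misses. The new difficulty is that our operator must assemble its
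values from uncountable blocks, and a member of the family may meet a block in
an arbitrary subset. We therefore give the operator a second argument, a
\emph{frame}. Passing to a subset of a block is absorbed into the frame, up to
countably many \emph{types}, and a partition property removes the dependence on
the frame.

Several other ideas are borrowed. The derivative on trees goes back to
\cite{toernquist}, and reflection to Suslin sets was used for mad families in
\cite{nn}. Our use of a maximal filter to build two branches is close to
\cite{hs}. Asking whether a value of the tilde operator is \emph{contained} in
a member of the family is the test used in \cite{hlz}. The partition argument
in \S\ref{s.ind} is Martin's, and Lemma~\ref{l.basis} is a form of Kunen's
analysis of the subsets of $\omega_\omega$.

\subsection*{(C) The threshold in $L(\R)$}
The three theorems combine as follows.

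\begin{cor}[$\ZF+\AD+V=L(\R)$]\label{c.main}\
\begin{enumerate}
\item A cardinal $\kappa\geq\Theta$ carries a nontrivial mad family if and only
if $\cof(\kappa)=\omega$ or $\cof(\kappa)\geq\Theta$.
\item $\Theta$ is the least ordinal above which every cardinal of countable
cofinality carries an infinite mad family.
\end{enumerate}
\end{cor}

In Solovay's model all sets have the Ramsey property and the uniformization
principle of \cite{st} holds. So by Theorem~\ref{t.yes}(2), the hypotheses of
\cite{st} do not suffice for Theorem~\ref{t.no}(1).

We do not settle every cardinal below $\Theta$. Theorem~\ref{t.frames} gives a
sufficient condition for nonexistence, and we verify it only in the cases listed
in Theorem~\ref{t.no}. We do not know whether $\AD^+$ rules out infinite mad
families on all $\kappa<\Theta$ of countable cofinality.

\subsection*{Organization of the paper}
After fixing notation in \S\ref{s.prelim}, we prove Theorem~\ref{t.yes} in
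\S\ref{s.yes}. In \S\ref{s.tilde} we define frame systems and show that a
cardinal which has one carries no infinite mad family. We construct frame
systems first in an easier case, in \S\ref{s.ind}, and then for
$\omega_\omega$, in \S\ref{s.omega}. These last two sections can be read
independently of each other.

\section{Background material and notation}\label{s.prelim}

We work in $\ZF$. Cardinals are initial ordinals, reals are elements of
$\N^\N$, and ``increasing'' means strictly increasing.

\subsection{Almost disjoint families}
Throughout, $\kappa$ is an uncountable limit cardinal of countable cofinality.
Under countable choice the word ``limit'' is redundant. This covers both
situations in Theorem~\ref{t.yes}, since $\DC$ holds in each (see
\cite{kechris-dc,solovay}). An almost disjoint family $\cA$ on $\kappa$ is mad
exactly when for every $X\in[\kappa]^\kappa$ there is $A\in\cA$ with
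$|A\cap X|=\kappa$.

We often use the following observation, which needs no choice. If $\lambda$ is
a cardinal and $X_i$, for $i<\theta$, are sets of ordinals of size less than
$\lambda$, then $\bigcup_{i<\theta}X_i$ injects into $\theta\times\lambda$.

\subsection{Trees and determinacy}
For a tree $S$ on $2\times\lambda$ or on $2\times\N\times\lambda$, with
$\lambda$ an ordinal, $\pi[S]$ is the set obtained from the branches of $S$ by
dropping the last coordinate. Such sets are called \emph{Suslin}. If $S$ is
countable then $\pi[S]$ is analytic. We identify $2^\N$ with $\cP(\N)$, and we
regard a strategy for either player in a game on $\N$ both as a real and as a
continuous map from reals to reals.

The theory $\AD^+$ includes $\AD$ and $\DC_\R$, and it follows from
$\AD+V=L(\R)$; see \cite{larson}. We use the following known consequences.

\begin{facts}[$\AD^+$]\label{f.ad}\
\begin{enumerate}
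\item\label{f.choice} Every wellorderable set of reals is countable. For
$\lambda<\Theta$, the Coding Lemma \cite[7D]{moschovakis} gives a surjection
from $\R$ onto $\cP(\lambda)$. Hence countable and dependent choices can be made
among subsets of $\lambda$.
\item\label{f.reflect} (Woodin; see \cite{larson}.) Let $\varphi$ be a formula
of second order arithmetic with real parameters and an additional predicate. If
some set of reals satisfies $\varphi$, then some Suslin set does.
\item\label{f.unif} (See the proof of the corollary on $\AD^+$ in \cite{st}.) If
$R\subseteq[\N]^\infty\times\N^\N$ has domain $[\N]^\infty$, then there are
$W\in[\N]^\infty$ and a continuous $f\colon[W]^\infty\to\N^\N$ whose graph is
contained in $R$.
\end{enumerate}
\end{facts}

In \cite{st} the function in (\ref{f.unif}) is completely Ramsey measurable. It
becomes continuous after shrinking $W$ by the usual fusion.

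\subsection{Functions of the correct type}
An increasing function $F\colon\lambda\to\mathrm{Ord}$ is \emph{of the correct
type} if $F(\xi)>\sup_{\eta<\xi}F(\eta)$ for all $\xi$, and there is a function
$F'$ on $\lambda\times\omega$ such that each $F'(\xi,\cdot)$ is increasing with
supremum $F(\xi)$. If $F$ is of the correct type and $d\colon\lambda\to\lambda$
is increasing, then $F\circ d$ is of the correct type.

Let $C$ be a club in a regular uncountable cardinal, and let $H(C)$ consist of
the elements of $C$ whose index in $C$ has the form $\omega\cdot(\xi+1)$. Every
increasing function into $H(C)$ is of the correct type.

\section{Cardinals which carry mad families}\label{s.yes}

Both parts of Theorem~\ref{t.yes} come from one lemma.

\begin{lem}\label{l.yes}
Let $\theta<\kappa$ be an infinite cardinal. Suppose there is a sequence
$\langle p_\alpha\mid\alpha<\eta\rangle$ of functions from $\kappa$ to $\theta$
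such that every subset of $\kappa$ is a union of fibers of some $p_\alpha$. Then
every almost disjoint family $\cA$ on $\kappa$ extends to a mad family.
\end{lem}

\begin{proof}
Fix cardinals $\theta\leq\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$. Using
G\"odel's pairing function, fix an injection
$\rho\colon\theta^{<\omega}\times\kappa\to\kappa$ which maps
$\theta^{<\omega}\times\kappa_n$ into $\kappa_n$ for each $n$. Let $e^\alpha_i$
be the increasing enumeration of the fiber $p_\alpha^{-1}(i)$.

Call $x\in\theta^\omega$ an \emph{$\alpha$-thread} if
$|p_\alpha^{-1}(x(n))|\geq\kappa_n$ for all $n$. For such $x$ put
\[
A^\alpha_x=\bigcup_{n\in\N}
\big\{e^\alpha_{x(n)}\big(\rho(x\res(n+1),\xi)\big)\mid\xi<\kappa_n\big\}.
\]
The $n$th set in this union has size $\kappa_n$ and depends only on $\alpha$ and
$x\res(n+1)$. For fixed $\alpha$, the sets belonging to different finite
sequences are disjoint, because the fibers are disjoint and $\rho$ is injective.
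So for each $\alpha$, the sets $A^\alpha_x$ form an almost disjoint family.

Every $X\in[\kappa]^\kappa$ contains some $A^\alpha_x$. Indeed, choose $\alpha$
so that $X$ is a union of fibers of $p_\alpha$. For each $n$, one of these fibers
has size at least $\kappa_n$, since otherwise $X$ would inject into
$\theta\times\kappa_n$. Let $x(n)$ be the least index of such a fiber. Then $x$
is an $\alpha$-thread and $A^\alpha_x\subseteq X$.

By recursion, let $\cA_\alpha$ consist of those $A^\alpha_x$ which are almost
disjoint from every member of $\cA\cup\bigcup_{\beta<\alpha}\cA_\beta$. The
family $\cA\cup\bigcup_{\alpha<\eta}\cA_\alpha$ is almost disjoint. Given
$X\in[\kappa]^\kappa$, take $A^\alpha_x\subseteq X$. Either $A^\alpha_x$ belongs
to the family or it meets a member in a set of size $\kappa$. So the family is
mad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.yes}]
(1) The ordinal definable sets of reals of a given Wadge rank are canonically
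wellordered. Their order type is less than $\Theta$, since each is a continuous
preimage of one fixed set or of its complement. All Wadge ranks are less than
$\Theta$. So there is an injection $\iota$ from the ordinal definable sets of
reals into $\Theta$.

Let $X\subseteq\kappa$. Since $V=L(\R)$, we can write
$X=\{\xi<\kappa\mid\varphi(\xi,x,\vec\beta)\}$ for a real $x$ and ordinals
$\vec\beta$. The function
\[
E\colon\xi\mapsto\{y\in\R\mid\varphi(\xi,y,\vec\beta)\}
\]
is ordinal definable, and $X$ is a union of fibers of $\iota\circ E$. The ordinal
definable functions from $\kappa$ to $\cP(\R)$ can be wellordered, so
Lemma~\ref{l.yes} applies with $\theta=\Theta$.

(2) We take Solovay's model in the form $V_0(\R)$, where $V_0$ is a model of
$\mathsf{ZFC}$, $\theta$ is inaccessible in $V_0$, and $\R$ is the set of reals
of an extension $V_0[G]$ by $\mathrm{Col}(\omega,{<}\theta)$. Here
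$\theta=\omega_1<\kappa$. Every $X\subseteq\kappa$ in this model lies in
$V_0[G\res\beta]$ for some $\beta<\theta$ \cite{solovay}. If $\dot X$ is a name
for it, then $X$ is a union of fibers of the function
\[
\xi\mapsto\{q\in\mathrm{Col}(\omega,{<}\beta)\mid q\Vdash\xi\in\dot X\}.
\]
This function belongs to $V_0$ and takes fewer than $\theta$ values there. So
Lemma~\ref{l.yes} applies to an enumeration, in $V_0$, of the functions from
$\kappa$ to $\theta$.

In either case, start from a partition of $\kappa$ into infinitely many sets of
size $\kappa$ to obtain an infinite mad family.
\end{proof}

\section{Frames and the tilde operator}\label{s.tilde}

In this section we assume $\AD^+$ and $\kappa<\Theta$. The countable choices made
below are justified by Facts~\ref{f.ad}(\ref{f.choice}).

\begin{dfn}\label{d.frames}
A \emph{frame system} for $\kappa$ consists of
\begin{itemize}
\item cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$, and ordinals
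$\lambda_m<\kappa$, for $m\in\N$, with supremum $\kappa$;
\item for each $m$, a countable family $\cB_m$ of nonempty subsets of
$\lambda_m$, and a set $\cM_m$ of injections $\lambda_m\to\lambda_m$ which
contains the identity and is closed under composition;
\item a set of reals $\Sigma$ and sets $\cC_\sigma$ of frames, for
$\sigma\in\Sigma$, where a \emph{frame} is a sequence
$c=\langle c_m\mid m\in\N\rangle$ of injections $c_m\colon\lambda_m\to\kappa$.
\end{itemize}
A \emph{refinement} of $c$ is a frame $\langle c_m\circ d_m\mid m\in\N\rangle$
with $d_m\in\cM_m$. We require:
\begin{enumerate}[label=(\Alph*)]
\item\label{a.basis} \emph{Basis.} If $Y\subseteq\lambda_m$ and
$|Y|\geq\kappa_k$, there are $B\in\cB_m$ and $d\in\cM_m$ with $|B|\geq\kappa_k$
and $d[B]\subseteq Y$.
\item\label{a.abs} \emph{Absorption.} Each $\cC_\sigma$ is closed under
refinement.
\item\label{a.hom} \emph{Homogeneity.} For every set $\cZ$ of frames, some
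$\cC_\sigma$ is contained in $\cZ$ or disjoint from $\cZ$.
\item\label{a.bdd} \emph{Boundedness.} For every analytic
$\Sigma'\subseteq\Sigma$, we have
$\bigcap_{\sigma\in\Sigma'}\cC_\sigma\neq\emptyset$.
\end{enumerate}
\end{dfn}

The intersection in \ref{a.bdd} even contains some $\cC_{\sigma^*}$. To see this,
apply \ref{a.hom} to the intersection to get $\sigma^*$, and then apply
\ref{a.bdd} to $\Sigma'\cup\{\sigma^*\}$. In particular, the sets $\cC_\sigma$
generate a countably complete ultrafilter. ``Almost all $c$'' refers to this
ultrafilter.

The rest of the section is devoted to the following theorem.

\begin{thm}[$\AD^+$]\label{t.frames}
If $\kappa<\Theta$ has a frame system, then there is no infinite mad family on
$\kappa$.
\end{thm}

\subsection{The tilde operator}
Fix a frame system and an infinite almost disjoint family $\cA$ on $\kappa$.
Choose distinct $Z^0,Z^1,\ldots\in\cA$, and let $z_l\colon\kappa\to Z^l$ be the
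increasing enumeration.

A \emph{type} is a triple $\tau=(l,m,B)$ with $l,m\in\N$ and $B\in\cB_m$. Its
\emph{location} is $m$, and its \emph{size} $s(\tau)$ is the number of $k$ with
$\kappa_k\leq|B|$. The set $\cT$ of types is countable. We quasi-order it by
\[
(l',m',B')\leq(l,m,B)\iff l'=l,\ m'=m,\text{ and }d[B']\subseteq B
\text{ for some }d\in\cM_m.
\]
Note that $\tau'\leq\tau$ implies $s(\tau')\leq s(\tau)$.

A set $g\subseteq\cT$ is \emph{large} if $s$ is unbounded on it, and \emph{small}
otherwise. It is \emph{spread} if its elements have distinct locations. We write
$\down g$ for its downward closure, and call $g$ \emph{hereditary} if
$g=\down g$. Finally,
\[
g^\perp=\{\tau\in\cT\mid\text{no }\tau'\leq\tau\text{ belongs to }g\}.
\]
This set is hereditary and disjoint from $g$. The types with a given location
form a small set, so every large set has a large spread subset. By
\ref{a.basis}, $\cT$ is large.

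\begin{dfn}[The tilde operator]
For a frame $c$, a type $\tau=(l,m,B)$ and $g\subseteq\cT$, let
\[
\tl{\tau}{c}=z_l\big[c_m[B]\big]\subseteq Z^l,\qquad
\tl{g}{c}=\bigcup_{\tau\in g}\tl{\tau}{c}.
\]
For $A\subseteq\kappa$ let $\tr(A,c)=\{\tau\in\cT\mid\tl{\tau}{c}\subseteq A\}$.
A large set $a\subseteq\cT$ is a \emph{trace} if for almost all $c$ there is
$A\in\cA$ with $a=\tr(A,c)$.
\end{dfn}

If $g$ is large then $|\tl{g}{c}|=\kappa$, so at most one member of $\cA$
contains $\tl{g}{c}$.

\subsection{Properties of the tilde operator}

\begin{facts}\label{f.tilde}
Let $c$ be a frame and $g\subseteq\cT$.
\begin{enumerate}
\item\label{f.refine} \emph{Refinement.} If $h\subseteq\down g$ is spread, then
$\tl{h}{c'}\subseteq\tl{g}{c}$ for some refinement $c'$ of $c$ which differs from
$c$ only at locations of elements of $h$.
\item\label{f.pigeon} \emph{Pigeonhole Principle.} If $g$ is spread and
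$|X\cap\tl{g}{c}|=\kappa$, then there are a large $h\subseteq\down g$ and a
refinement $c'$ of $c$ with $\tl{h}{c'}\subseteq X$.
\end{enumerate}
\end{facts}

\begin{proof}
(\ref{f.refine}) For each $\tau'\in h$, say with location $m$, choose
$d_m\in\cM_m$ witnessing $\tau'\leq\tau$ for some $\tau\in g$. At all other
locations let $d_m$ be the identity. Put $c'_m=c_m\circ d_m$.

(\ref{f.pigeon}) The cardinalities $|X\cap\tl{\tau}{c}|$, for $\tau\in g$, are
unbounded in $\kappa$. So there are distinct $\tau_k=(l_k,m_k,B_k)\in g$ such that
\[
Y_k=\{\gamma\in B_k\mid z_{l_k}(c_{m_k}(\gamma))\in X\}
\]
has size at least $\kappa_k$. By \ref{a.basis}, choose $B'_k\in\cB_{m_k}$ and
$d_{m_k}\in\cM_{m_k}$ with $|B'_k|\geq\kappa_k$ and
$d_{m_k}[B'_k]\subseteq Y_k$. Let $h=\{(l_k,m_k,B'_k)\mid k\in\N\}$ and define
$c'$ as before.
\end{proof}

\begin{facts}\label{f.trace}\
\begin{enumerate}
\item\label{f.inv} \emph{Invariance.} Let $\cC_\sigma$ witness that $a$ is a
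trace, and let $a=\tr(A,c)$ with $c\in\cC_\sigma$ and $A\in\cA$. If $c'$ is a
refinement of $c$ which differs from $c$ at no more than one location, then
$a=\tr(A,c')$.
\item\label{f.her} Traces are hereditary, and distinct traces have small
intersection.
\item\label{f.perp} \emph{Almost Disjointness Principle.} If
$a_0,\ldots,a_{n-1}$ are traces, then $a_0^\perp\cap\cdots\cap a_{n-1}^\perp$ is
large.
\item\label{f.cover} If $g$ is large and $\tl{g}{c}$ is contained in a member of
$\cA$ for almost all $c$, then $g$ is contained in a trace.
\end{enumerate}
\end{facts}

\begin{proof}
(\ref{f.inv}) By \ref{a.abs}, $a=\tr(A',c')$ for some $A'\in\cA$. The elements of
$a$ at the unchanged locations form a large set $b$, and
$\tl{b}{c}=\tl{b}{c'}\subseteq A\cap A'$. So $A=A'$.

(\ref{f.her}) Let $a$, $A$ and $c$ be as in (\ref{f.inv}), and let
$\tau'\leq\tau\in a$. By Facts~\ref{f.tilde}(\ref{f.refine}), there is a
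refinement $c'$, changed at one location at most, with
$\tl{\tau'}{c'}\subseteq\tl{\tau}{c}\subseteq A$. So $\tau'\in\tr(A,c')=a$.

Given traces $a$ and $a'$, there is a single $c$ with $a=\tr(A,c)$ and
$a'=\tr(A',c)$ for some $A,A'\in\cA$. If $a\cap a'$ is large then $A=A'$, and so
$a=a'$.

(\ref{f.perp}) Take $c$ in the intersection of witnessing sets for the $a_i$, and
write $a_i=\tr(A_i,c)$ with $A_i\in\cA$. Choose $l$ such that $Z^l$ is none of the
$A_i$. Then $N=z_l^{-1}[\bigcup_{i<n}A_i]$ has size less than $\kappa$.

Let $k$ be any number with $\kappa_k>|N|$, and choose $m$ with
$\lambda_m\geq\kappa_k$. By \ref{a.basis} there are $B\in\cB_m$ and $d\in\cM_m$
with $|B|\geq\kappa_k$ and $c_m[d[B]]\cap N=\emptyset$. It suffices to show that
$\tau=(l,m,B)$ lies in each $a_i^\perp$. Suppose $d'$ witnesses $\tau'\leq\tau$,
and obtain $c'$ from $c$ by replacing $c_m$ with $c_m\circ d\circ d'$. Then
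$\tl{\tau'}{c'}$ is nonempty and disjoint from $A_i$. By (\ref{f.inv}),
$\tau'\notin\tr(A_i,c')=a_i$.

(\ref{f.cover}) For almost all $c$, let $A(c)$ be the unique member of $\cA$
containing $\tl{g}{c}$. By countable completeness, the map
$c\mapsto\tr(A(c),c)\in\cP(\cT)$ is constant almost everywhere. Its value is a
trace containing $g$.
\end{proof}

\subsection{Trees and the branch lemma}
The next lemma reduces our problem to an analytic one. It uses only that $\cT$ is
a countable quasi-order and that $s$ is monotone. We identify $\cT$ with $\N$.

\begin{lem}\label{l.analytic}
Let $\cA^*$ be a family of large hereditary sets, any two of which have small
intersection. Suppose $\cT$ is large, and
$a_0^\perp\cap\cdots\cap a_{n-1}^\perp$ is large for all
$a_0,\ldots,a_{n-1}\in\cA^*$. Let $R\subseteq\cP(\cT)\times\N^\N$, and suppose that
every large hereditary set has large intersection with some member of
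$\cA^*\cup\dom(R)$.

Then there are an analytic $R'\subseteq R$ and a large hereditary set $Y$ such
that every large hereditary subset of $Y$ has large intersection with some member
of $\dom(R')$.
\end{lem}

\begin{proof}
The hypotheses and the conclusion can be expressed in second order arithmetic,
with predicates for $\cA^*$ and $R$ and a real parameter for $\leq$ and $s$. By
Facts~\ref{f.ad}(\ref{f.reflect}), if there is a counterexample then there is a
Suslin one. So we may assume $\cA^*=\pi[S_0]$ and $R=\pi[S_1]$ for trees $S_0$ on
$2\times\lambda$ and $S_1$ on $2\times\N\times\lambda$.

Let $M=L[S_0,S_1,{\leq},s]$. This model satisfies choice, so $\cP(\cT)\cap M$ is
countable in $V$. By absoluteness of wellfoundedness, $\cA^*\cap M\in M$. Working
in $M$, extend $\{\cT\}\cup\{a^\perp\mid a\in\cA^*\cap M\}$ to a family $\cU$ of
hereditary sets which is maximal subject to all finite intersections being large.
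By maximality, $\cU$ is closed under finite intersections.

In $V$, enumerate $\cU$ as $U_0,U_1,\ldots$ and choose
$\tau_n\in U_0\cap\cdots\cap U_n$ with $s(\tau_n)\geq n$. Put
$Y=\down\{\tau_n\mid n\in\N\}$. Then $Y$ is large and hereditary. Moreover
$Y\setminus U_n$ is small, being contained in $\down\{\tau_i\mid i<n\}$.

Call $D\in\cP(\cT)\cap M$ \emph{null} if $D\cap U$ is small for some $U\in\cU$. A
null set has small intersection with $Y$.

\begin{claim}\label{c.dense}
If $D\in\cP(\cT)\cap M$ is not null, then it has large intersection with every
large hereditary $Y'\subseteq Y$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.dense}]
Given $k$, let $E=\{\tau\in D\mid s(\tau)\geq k\}^\perp$. This is a hereditary set
in $M$, and $D\cap E$ is small. So $E\notin\cU$. By maximality $E$ is null, and
hence $E\cap Y$ is small. Thus there is $\tau\in Y'\setminus E$. Some
$\tau'\leq\tau$ lies in $D$ and has size at least $k$, and $\tau'\in Y'$.
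\end{proof}

For a subtree $S$ of $S_0$ or $S_1$ and $t\in S$, let $D(S,t)$ be the set of
$\tau$ such that some node of $S$ extending $t$ has first coordinate equal to $1$
at $\tau$. This set shrinks as $t$ grows. Working in $M$, define trees
$S_i^\alpha$, for $i\in\{0,1\}$, by $S_i^0=S_i$,
\[
S_i^{\alpha+1}=\{t\in S_i^\alpha\mid D(S_i^\alpha,t)\text{ is not null}\},
\]
and intersections at limits. Let $S_i^\infty$ be the eventual value. For
$t\in S_i^\infty$, the set $D(S_i^\infty,t)$ is not null. In particular it is
infinite, so $t$ has arbitrarily long extensions in $S_i^\infty$.

\begin{claim}\label{c.empty}
If $S_i^\infty=\emptyset$ and $g$ is the first coordinate of a branch through
$S_i$, then $g\cap Y$ is small.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.empty}]
There is an $\alpha$ such that the branch runs through $S_i^\alpha$, but one of its
nodes $t$ is not in $S_i^{\alpha+1}$. Then $g$ is contained in the null set
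$D(S_i^\alpha,t)$.
\end{proof}

\begin{claim}[Branch Lemma]\label{c.branch}
$S_0^\infty=\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.branch}]
Suppose not, and write $S=S_0^\infty$. If the first coordinates of all nodes of
$S$ are compatible, then $\pi[S]=\{a\}$, where
$a=D(S,\emptyset)\in\cA^*\cap M$. But then $a^\perp\in\cU$ shows that $a$ is null,
a contradiction. So there are $t_0,t_1\in S$ with incompatible first coordinates.

Let $t'_0,t'_1\in S$ and $k\in\N$ be arbitrary. By Claim~\ref{c.dense}, the set
$\down(D(S,t'_0)\cap Y)$ is a large hereditary subset of $Y$. By the same claim it
has large intersection with $D(S,t'_1)$. So there are $\tau'\leq\tau$ with
\[
s(\tau')\geq k,\qquad\tau\in D(S,t'_0),\qquad\tau'\in D(S,t'_1).
\]
We can therefore extend $t'_0$ and $t'_1$ in $S$, to length at least $k$, so that
their first coordinates take the value $1$ at $\tau$ and $\tau'$ respectively.

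Start from $t_0,t_1$ and do this for each $k$ in turn. We obtain two branches,
with distinct first coordinates $a_0,a_1\in\cA^*$. Since $a_0$ is hereditary, each
of the types $\tau'$ lies in $a_0\cap a_1$. So $a_0\cap a_1$ is large, a
contradiction.
\end{proof}

By the last two claims, $Y$ has small intersection with every member of $\cA^*$.
So it has large intersection with a member of $\dom(R)$, and
Claim~\ref{c.empty} gives $S_1^\infty\neq\emptyset$.

Closing under least witnesses, we find a nonempty countable subtree
$S\subseteq S_1^\infty$ with $D(S,t)=D(S_1^\infty,t)$ for all $t\in S$. Let
$R'=\pi[S]$. Suppose $Y'\subseteq Y$ is large and hereditary. By
Claim~\ref{c.dense}, for every $k$, each node of $S$ has an extension in $S$ of
length at least $k$ whose first coordinate takes the value $1$ at some
$\tau\in Y'$ with $s(\tau)\geq k$. So $S$ has a branch whose first coordinate has
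large intersection with $Y'$.
\end{proof}

\subsection{The proof of Theorem~\ref{t.frames}}

\begin{proof}[Proof of Theorem~\ref{t.frames}]
Suppose that $\cA$ is mad. Let $\cA^*$ be the family of traces. Let $R$ consist of
the pairs $(g,\sigma)\in\cP(\cT)\times\Sigma$ with the following property: for all
$c\in\cC_\sigma$ and all infinite $h\subseteq g$, no member of $\cA$ contains
$\tl{h}{c}$.

\begin{claim}\label{c.cover}
Every large hereditary set $Y$ has large intersection with a member of
$\cA^*\cup\dom(R)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.cover}]
Choose an infinite $g_0\subseteq Y$ on which $s$ is injective. All infinite subsets
of $g_0$ are large. By Facts~\ref{f.trace}(\ref{f.cover}), we are done if for some
infinite $h\subseteq g_0$ and almost all $c$, a member of $\cA$ contains
$\tl{h}{c}$.

Otherwise, by \ref{a.hom}, for each infinite $h\subseteq g_0$ there is
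$\sigma\in\Sigma$ such that for all $c\in\cC_\sigma$, no member of $\cA$ contains
$\tl{h}{c}$. By Facts~\ref{f.ad}(\ref{f.unif}), there is an infinite
$g\subseteq g_0$ and a continuous function choosing such a $\sigma$ for each
infinite $h\subseteq g$. Its range $\Sigma'$ is analytic. Take $\sigma^*$ with
$\cC_{\sigma^*}\subseteq\bigcap_{\sigma\in\Sigma'}\cC_\sigma$. Then
$(g,\sigma^*)\in R$.
\end{proof}

By Facts~\ref{f.trace} and the claim, Lemma~\ref{l.analytic} applies. Let $R'$ and
$Y$ be as in its conclusion. By \ref{a.bdd}, there is a frame $c$ which belongs to
$\cC_\sigma$ for every $\sigma$ in the range of $R'$.

Choose a large spread $g_0\subseteq Y$. As $\cA$ is mad, some $A\in\cA$ meets
$\tl{g_0}{c}$ in a set of size $\kappa$. The Pigeonhole Principle gives a large
$g_1\subseteq Y$ and a refinement $c'$ of $c$ with $\tl{g_1}{c'}\subseteq A$.

Now $\down g_1$ is a large hereditary subset of $Y$. So there is
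$(g,\sigma)\in R'$ such that $g\cap\down g_1$ is large. Let $h$ be an infinite
spread subset of $g\cap\down g_1$. By Facts~\ref{f.tilde}(\ref{f.refine}), there is
a refinement $c''$ of $c'$ with $\tl{h}{c''}\subseteq A$. But
$c''\in\cC_\sigma$ by \ref{a.abs}. This contradicts $(g,\sigma)\in R$.
\end{proof}

\section{Limits of inductive ordinals}\label{s.ind}

We now prove Theorem~\ref{t.no}(2). In this case a subset of a block is described,
up to absorption, by its cardinality alone.

Fix $\rho<\Theta$ and a prewellordering of $\R$ of length $\rho$. Let $\Gamma_0$ be
the boldface pointclass of sets inductive in this prewellordering. Given
$\Gamma_m$, let $P_m$ be its canonical complete set, and let $\Gamma_{m+1}$ be the
pointclass of sets inductive in $P_m$ and its complement. Let $\Delta_m$ consist of
the sets which, together with their complements, are in $\Gamma_m$. Thus
$\Gamma_m\subseteq\Delta_{m+1}$.

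We use the following standard facts (see \cite[4C, 7C, 7D]{moschovakis} and
\cite{kkmw}). The class $\Gamma_m$ has universal sets and is closed under finite
unions, finite intersections and both real quantifiers. There is a
$\Gamma_m$-norm $\varphi_m$ from $P_m$ onto a regular uncountable cardinal
$\delta_m$, which is the supremum of the lengths of the prewellorderings in
$\Delta_m$. The proper initial segments of the associated prewellordering are in
$\Delta_m$, and $\varphi_m$ is bounded on every $\Delta_m$ subset of $P_m$.

Put $\kappa=\sup_m\delta_m$. The $\delta_m$ are increasing, and
$\rho<\kappa<\Theta$. So Theorem~\ref{t.no}(2) follows from
Theorem~\ref{t.frames} and the next lemma.

\begin{lem}\label{l.ind}
The cardinal $\kappa$ has a frame system.
\end{lem}

\begin{proof}
Let $\kappa_m=\lambda_m=\delta_m$ and $\cB_m=\{\delta_0,\ldots,\delta_m\}$. Let
$\cM_m$ consist of all increasing maps $\delta_m\to\delta_m$. If
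$Y\subseteq\delta_m$ and $|Y|\geq\delta_k$, then the enumeration of the first
$\delta_k$ elements of $Y$ extends to a member of $\cM_m$, because $\delta_m$ is
regular. This proves \ref{a.basis}.

A \emph{position} is a pair $(m,\xi)$ with $\xi<\delta_m$. We order positions
lexicographically. Fix $U_m\in\Gamma_m$ universal for the $\Gamma_m$ subsets of
$\R^2$, and view a real $x$ as a sequence of reals $x_m$. Say that $x$ \emph{has
value $\gamma$ at $(m,\xi)$} if the set
\[
\{b\mid(\exists a\in P_m)\ \varphi_m(a)=\xi\wedge U_m(x_m,a,b)\}
\]
is nonempty and consists of elements of $P_{m+1}$ of norm $\gamma$. By the Coding
Lemma, for any functions $f_m\colon\delta_m\to\delta_{m+1}$ there is a real which
has value $f_m(\xi)$ at each position $(m,\xi)$.

Let $\Sigma$ be the set of strategies $\sigma$ such that whenever $x$ has values at
all positions up to and including $(m,\xi)$, so does $\sigma(x)$. For
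$\gamma<\delta_{m+1}$, let $X(m,\xi,\gamma)$ be the set of $x$ which have values at
all positions up to and including $(m,\xi)$, with the values at $(m,\eta)$, for
$\eta\leq\xi$, at most $\gamma$. This set is defined by real quantification from
sets in $\Gamma_m$ and a proper initial segment of the prewellordering of
$P_{m+1}$. So it is in $\Delta_{m+1}$.

Let $\Sigma'\subseteq\Sigma$ be analytic. As $\sigma$ ranges over $\Sigma'$ and $x$
over $X(m,\xi,\gamma)$, the reals $b$ representing the value of $\sigma(x)$ at
$(m,\xi)$ form a $\Delta_{m+1}$ subset of $P_{m+1}$. So these values have a
supremum $b_{\Sigma'}(m,\xi,\gamma)<\delta_{m+1}$. By regularity,
\[
C_m^{\Sigma'}=\{\delta<\delta_{m+1}\mid\delta>\delta_m\text{ and }
(\forall\xi<\delta_m)(\forall\gamma<\delta)\ b_{\Sigma'}(m,\xi,\gamma)<\delta\}
\]
is a club in $\delta_{m+1}$.

Let $\cC_\sigma$ consist of the frames $c$ such that each $c_m$ is a function of the
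correct type into $C_m^{\{\sigma\}}$. Then \ref{a.abs} is clear. Since
$C_m^{\Sigma'}\subseteq C_m^{\{\sigma\}}$ for $\sigma\in\Sigma'$, we also have
\ref{a.bdd}.

For \ref{a.hom}, let $\cZ$ be a set of frames, and consider the game in which I
plays a real $x$ and II plays a real $y$. Suppose there is a position at which $x$
or $y$ has no value. Then I loses if $x$ has no value at the least such position,
and otherwise II loses. If there is no such position, let $f^x_m$ and $f^y_m$ be the
functions given by the values, and put
\[
c_m(\xi)=\sup_{n\in\N}\max\{f^x_m(\omega\cdot\xi+n),f^y_m(\omega\cdot\xi+n)\}.
\]
In this case II wins if and only if $c\in\cZ$.

Let $\sigma$ be a winning strategy for one of the players. Then $\sigma\in\Sigma$.
Given $c\in\cC_\sigma$, choose $f_m$ such that
$\langle f_m(\omega\cdot\xi+n)\mid n\in\N\rangle$ is increasing with supremum
$c_m(\xi)$ for each $\xi$. Let the opponent play a real with these values. As $c_m$
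is of the correct type, the values $f_m(\eta)$ for $\eta\leq\omega\cdot\xi+n$ are
bounded below $c_m(\xi)$. Since $c_m(\xi)\in C_m^{\{\sigma\}}$, the value of the
reply at $(m,\omega\cdot\xi+n)$ is less than $c_m(\xi)$. So the play produces $c$.
Hence $\cC_\sigma\subseteq\cZ$ if $\sigma$ wins for II, and
$\cC_\sigma\cap\cZ=\emptyset$ if $\sigma$ wins for I.
\end{proof}

\section{The case of $\omega_\omega$}\label{s.omega}

The cardinals $\omega_n$, for $n\geq3$, are singular under $\AD$, so the previous
construction is not available. We obtain the frames from functions on $\omega_1$
instead.

\subsection{The ultrapower}
The following classical results of Solovay, Martin and Kunen can be found in
\cite{jackson}; see also \cite{solovay-coding}. Here $\WO$ is the set of codes for
countable ordinals, and $|w|$ is the ordinal coded by $w$.

\begin{facts}[$\AD+\DC_\R$]\label{f.omega}\
\begin{enumerate}
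\item\label{f.measure} For $m\geq1$, the sets $[C]^m$, with $C\subseteq\omega_1$
club, generate a countably complete ultrafilter $\mu^m$ on $[\omega_1]^m$.
\item\label{f.ultra} The functions $[\omega_1]^m\to\omega_1$, modulo $\mu^m$, are
wellordered in type $\omega_{m+1}$. The ordinal $[f]$ represented by $f$ does not
change if a dummy last variable is added. The projection
$(\alpha_1,\ldots,\alpha_m)\mapsto\alpha_r$ represents $\omega_r$, and constant
functions represent the countable ordinals.
\item\label{f.strong} For every partition of the increasing functions
$\omega_1\to\omega_1$ into two pieces, there is a club $C$ such that all functions
of the correct type into $C$ lie in the same piece.
\item\label{f.kunen} For every $h\colon\omega_1\to\omega_1$ there is a function $s$
such that $s(\alpha,\cdot)$ maps $\alpha$ onto $h(\alpha)+1$ whenever
$\omega\leq\alpha<\omega_1$.
\item\label{f.club} For every club $C$ there is a strategy $\sigma$ with
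$\sigma[\WO]\subseteq\WO$ such that $C$ contains the set
\[
C_\sigma=\{\delta<\omega_1\mid\delta\text{ is a limit and }
(\forall w\in\WO)\ (|w|<\delta\Rightarrow|\sigma(w)|<\delta)\}.
\]
\end{enumerate}
\end{facts}

Item (\ref{f.kunen}) is the form in which we use the Kunen tree. That theorem gives
a wellfounded tree $T$ on $\omega_1$ such that $T\res\alpha$ has rank greater than
$h(\alpha)$ for all infinite $\alpha$, and the rank functions of the trees
$T\res\alpha$ provide $s$.

By (\ref{f.ultra}), $\omega_\omega$ is the direct limit of the ultrapowers of
$\omega_1$ by the $\mu^m$. Each function or relation $G$ on $\omega_1$ extends to a
function or relation $j(G)$ on $\omega_\omega$. \L o\'s's theorem holds for these
extensions because $\omega_1$ is wellordered. The map $j$ commutes with countable
intersections, and $\omega_r\in j(C)$ for every club $C$ and every $r\geq1$.

A set $E\subseteq\omega_1$ is \emph{indiscernible} for a family of functions on
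$\omega_1$ if the following holds for all $\varphi,\psi$ in the family and all tuples
$\bar x,\bar y$ from $E$: whether $\varphi(\bar x)<\psi(\bar y)$ depends only on
$\varphi$, $\psi$ and the order relations among the entries of $\bar x$ and $\bar y$.
By (\ref{f.measure}), every countable family has an indiscernible club. For a finite
family, the outcomes of all these comparisons are recorded in a finite table.

For unbounded $H\subseteq\omega_1$, let $H'$ be the club of its limit points. For
increasing $F\colon\omega_1\to\omega_1$, let $\bar F(\xi)=\sup_{\eta<\xi}F(\eta)$.
Limit ordinals are nonzero.

\subsection{Countably many patterns}
Call a map \emph{internal} if it has the form
$\beta\mapsto j(G)(\omega_1,\ldots,\omega_m,\beta)$ for some $m$ and $G$.

\begin{lem}\label{l.cof}
Let $H\subseteq\omega_1$ be unbounded and $\gamma\in j(H')$. There is a nondecreasing
internal map from $\omega_r$, for some $r\geq0$, onto a cofinal subset of
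$j(H)\cap\gamma$.
\end{lem}

\begin{proof}
Let $\rho$ be least such that some internal map $g$ sends $\rho$ cofinally into
$\gamma$. The identity shows that $\rho\leq\gamma$, and $\rho$ is infinite because
$\gamma$ is a limit. If $\rho$ is countable, then clearly $\rho=\omega$.

Suppose $\omega_r<\rho<\omega_{r+1}$ with $r\geq1$. Then $\rho=[f]$ for a function
$f$ of $r$ variables. Let $h(\alpha)$ be the supremum of the values of $f$ on tuples
with last entry $\alpha$, so that $\rho\leq j(h)(\omega_r)$. By
Facts~\ref{f.omega}(\ref{f.kunen}), there is an internal map from $\omega_r$ onto
$\rho$. Composing it with $g$ contradicts the minimality of $\rho$. So
$\rho=\omega_r$ for some $r\geq0$.

By minimality, $g$ is bounded below $\gamma$ on each proper initial segment of
$\rho$. Replace $g(\beta)$ by the least element of $j(H)$ above
$\sup_{\beta'\leq\beta}g(\beta')$. This map is internal, and its values are below
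$\gamma$ because $\gamma\in j(H')$.
\end{proof}

\begin{lem}\label{l.patterns}
There is a countable set $\cQ$ of finite tuples of limit ordinals below
$\omega_\omega$ with the following property. For every unbounded
$H\subseteq\omega_1$ and all $\gamma_1,\ldots,\gamma_t\in j(H')$, there are
$(p_1,\ldots,p_t)\in\cQ$ and an increasing $F\colon\omega_1\to H$ such that
$\gamma_i=j(\bar F)(p_i)$ for all $i$.
\end{lem}

\begin{proof}
Given $H$ and the $\gamma_i$, apply Lemma~\ref{l.cof} and \L o\'s's theorem. We obtain
$m\geq1$, numbers $r_i\leq m$, functions $f_i$ and $g_i$, and a club $E$, such that
$\gamma_i=[f_i]$ and the following holds for
$\bar\alpha=(\alpha_1,\ldots,\alpha_m)\in[E]^m$, with the convention
$\alpha_0=\omega$. The map $\beta\mapsto g_i(\bar\alpha,\beta)$, for
$\beta<\alpha_{r_i}$, is nondecreasing, takes values in $H\cap f_i(\bar\alpha)$, and
is cofinal in the limit ordinal $f_i(\bar\alpha)$.

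Shrink $E$ so that it is indiscernible for the $f_i$, the $g_i$, and all the functions
$g_i(\cdot,n)$ with $n\in\N$. Let
\begin{align*}
K_0&=\{g_i(\bar\alpha,\beta)\mid r_i\geq1,\ \bar\alpha\in[E]^m,\
\beta\in E\cap\alpha_{r_i}\},\\
N&=\{f_i(\bar\alpha)\mid r_i=0,\ \bar\alpha\in[E]^m\},\\
W&=K_0\cup\{f_i(\bar\alpha)\mid 1\leq i\leq t,\ \bar\alpha\in[E]^m\}.
\end{align*}

We claim that $\sup(W\cap\nu)<\nu$ for $\nu\in N$. Write $\nu=f_i(\bar\alpha)$ with
$r_i=0$. Each element of $W\cap\nu$ is $\varphi(\bar y)$ for one of finitely many
functions $\varphi$ and a tuple $\bar y$ from $E$. It is below $g_i(\bar\alpha,n)$ for
some $n$. By indiscernibility, the same $n$ works for all $\bar y$ in the same position
relative to $\bar\alpha$. There are finitely many such positions, so one $n$ works for
all of $W\cap\nu$. This proves the claim.

For $\nu\in N$, take the least pair $(i,\bar\alpha)$ as above, and let $K_\nu$ be the set
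of those values $g_i(\bar\alpha,n)$ which exceed $\sup(W\cap\nu)$. This is a cofinal
subset of $\nu$ of order type $\omega$. Put
\[
K=K_0\cup\bigcup_{\nu\in N}K_\nu\subseteq H.
\]
For $\bar\alpha\in[E']^m$, the set $K\cap f_i(\bar\alpha)$ is cofinal in
$f_i(\bar\alpha)$. Let $F$ enumerate $K$, followed by a final segment of $H$ if $K$ is
countable. Let $e$ enumerate $E$, and define
\[
q_i(\beta_1,\ldots,\beta_m)=\otp\big(K\cap f_i(e(\beta_1),\ldots,e(\beta_m))\big).
\]
If the entries of $\bar\alpha$ are limit ordinals fixed by $e$, then
$q_i(\bar\alpha)$ is a limit ordinal and $\bar F(q_i(\bar\alpha))=f_i(\bar\alpha)$. So
$p_i=[q_i]$ is a limit ordinal and $j(\bar F)(p_i)=\gamma_i$.

It remains to see that only countably many tuples $(p_1,\ldots,p_t)$ arise, as $H$ and
the $\gamma_i$ vary. Name the elements of $W$ by the expressions
$f_i(e(\beta_1),\ldots,e(\beta_m))$ and, for $r_i\geq1$ and $\beta<\beta_{r_i}$, by
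$g_i(e(\beta_1),\ldots,e(\beta_m),e(\beta))$. The order and the equalities between these
expressions are determined by the finite comparison table of the $f_i$ and $g_i$. The
order $K$ arises from $W$ by inserting a copy of $\omega$ immediately below each point of
$N$, and then deleting the points of $W\setminus K_0$. Hence the functions $q_i$ are
determined by $m$, the numbers $r_i$, and this finite table. Let $\cQ$ be the set of all
tuples obtained in this way.
\end{proof}

\subsection{A countable basis}
Kunen proved that every subset of $\omega_\omega$ is a countable union of ``simple'' sets
(see \cite{solovay-coding,jackson}). We need the following version, which we prove in
full.

\begin{lem}\label{l.basis}
There is a countable family $\cB$ of subsets of $\omega_\omega$ such that every
$Y\subseteq\omega_\omega$ is a countable union of sets of the form $j(d)[B]$, with
$B\in\cB$ and $d\colon\omega_1\to\omega_1$ increasing.
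\end{lem}

\begin{proof}
Let $G_0$ be a function defined on the $t$-tuples of countable limit ordinals. Call $G_0$
\emph{canonical} if its range is an ordinal, at most $\omega_1$, and the countable limit
ordinals are indiscernible for it. A canonical function is determined by its comparison
table, so there are only countably many. Let $\cB$ consist of the sets
\[
B(G_0,\bar p)=\big\{j(G_0)\big(j(\bar F_0)(p_1),\ldots,j(\bar F_0)(p_t)\big)\mid
F_0\colon\omega_1\to\omega_1\text{ increasing}\big\},
\]
where $G_0$ is canonical and $\bar p\in\cQ$ has the appropriate length.

Fix $Y$. For $G\colon\omega_1^t\to\omega_1$, a $t$-tuple $\bar p\in\cQ$ and an unbounded
$H\subseteq\omega_1$, put
\[
S(G,\bar p,H)=\big\{j(G)\big(j(\bar F)(p_1),\ldots,j(\bar F)(p_t)\big)\mid
F\colon\omega_1\to H\text{ increasing}\big\}.
\]
Call $H$ \emph{good for $G$} if $H'$ is indiscernible for $G$, and each $S(G,\bar p,H)$ is
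contained in $Y$ or disjoint from $Y$. Good sets exist. Indeed, apply
Facts~\ref{f.omega}(\ref{f.strong}) for each $\bar p$, intersect the resulting clubs with
an indiscernible club to get $C$, and take $H=H(C)$.

\begin{claim}\label{c.shape}
If $H$ is good for $G$, then $S(G,\bar p,H)=j(d)[B]$ for some $B\in\cB$ and some increasing
$d$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.shape}]
Let $h$ enumerate $H$. The increasing functions into $H$ are exactly the functions
$F=h\circ F_0$ with $F_0$ increasing. For limit $\xi$ we have
$\bar F(\xi)=\bar h(\bar F_0(\xi))$. On the limit ordinals, $\bar h$ is increasing and takes
values in $H'$. So the limit ordinals are indiscernible for the function
\[
G^*(\xi_1,\ldots,\xi_t)=G(\bar h(\xi_1),\ldots,\bar h(\xi_t)),
\]
defined on tuples of limit ordinals. Let $d$ enumerate the range of $G^*$, continued to an
increasing function on $\omega_1$ if this range is countable. Then $G^*=d\circ G_0$ with
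$G_0$ canonical, and $S(G,\bar p,H)=j(d)[B(G_0,\bar p)]$.
\end{proof}

Let $C$ be a club of limit ordinals. Apply Facts~\ref{f.omega}(\ref{f.kunen}) to the map
sending $\alpha$ to the next element of $C$, and call the resulting function $s_C$. If
$\delta\notin C$ and $\delta>\min C$, then $\delta=s_C(\alpha,\beta)$ for
$\alpha=\sup(C\cap\delta)<\delta$ and some $\beta<\alpha$. By \L o\'s's theorem,
\begin{equation}\label{e.press}
\text{every }y\notin j(C)\text{ with }y>\min C\text{ is }j(s_C)(\alpha,\beta)
\text{ for some }\alpha,\beta<y.
\end{equation}

Using dependent choice, build a countable family $\cG$ of functions on $\omega_1$, together
with a good set $H_G$ for each $G\in\cG$, such that:
\begin{itemize}
\item $\cG$ contains the projections and is closed under composition;
\item for $G\in\cG$ and $C=H_G'$, the family $\cG$ contains a function $s_C$ as above, and
all constant functions with value below $\min C$.
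\end{itemize}
Let $D=\bigcap_{G\in\cG}H'_G$.

Every $y<\omega_\omega$ has the form $j(G)(\gamma_1,\ldots,\gamma_t)$ with $G\in\cG$ and
$\gamma_i\in j(D)$. We show this by induction on $y$. It is trivial for $y\in j(D)$.
Otherwise $y\notin j(C)$, where $C=H'_G$ for some $G\in\cG$. If $y<\min C$, use a constant
function. If $y>\min C$, use \eqref{e.press}, the induction hypothesis, and closure under
composition.

Now let $y\in Y$ be written in this way. Since $D\subseteq H'_G$, Lemma~\ref{l.patterns}
gives $\bar p\in\cQ$ with $y\in S(G,\bar p,H_G)$. As $H_G$ is good, this set is contained in
$Y$. There are countably many pairs $(G,\bar p)$, so Claim~\ref{c.shape} completes the
proof.
\end{proof}

\subsection{The frame system}

\begin{lem}\label{l.omega}
The cardinal $\omega_\omega$ has a frame system.
\end{lem}

\begin{proof}
Let $\kappa_m=\lambda_m=\omega_{m+1}$, and let $\cB_m$ consist of the nonempty members of
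$\cB$ contained in $\lambda_m$. If $d\colon\omega_1\to\omega_1$ is increasing, its closure
points form a club, so $j(d)$ maps $\lambda_m$ into itself. Let $\cM_m$ consist of the maps
$j(d)\res\lambda_m$.

Suppose $Y\subseteq\lambda_m$ and $|Y|\geq\omega_{k+1}$. By countable choice, a countable
union of subsets of $\lambda_m$ of size at most $\omega_k$ has size at most $\omega_k$. So
one of the sets $j(d)[B]\subseteq Y$ given by Lemma~\ref{l.basis} has size at least
$\omega_{k+1}$. Since $j(d)$ is increasing, $B\subseteq\lambda_m$. This proves
\ref{a.basis}.

Order the set
\[
I=\{(\alpha,m,\beta)\mid\omega\leq\alpha<\omega_1,\ m\in\N,\ \beta<\alpha\}
\]
lexicographically. It has order type $\omega_1$. Each increasing $F\colon I\to\omega_1$
defines a frame $c^F$ by
\[
c^F_m(\gamma)=j(F)(\lambda_m,m,\gamma)\qquad(\gamma<\lambda_m).
\]
Let $\Sigma$ be the set of strategies $\sigma$ with $\sigma[\WO]\subseteq\WO$. Let
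$\cC_\sigma$ consist of the frames $c^F$, where $F$ is a function of the correct type into
$C_\sigma$.

Let $\Sigma'\subseteq\Sigma$ be analytic. For each $\alpha<\omega_1$, the set
\[
\{\sigma(w)\mid\sigma\in\Sigma',\ w\in\WO,\ |w|\leq\alpha\}
\]
is an analytic subset of $\WO$, and so is bounded. Hence
$\bigcap_{\sigma\in\Sigma'}C_\sigma$ contains a club, which gives \ref{a.bdd}. For
\ref{a.hom}, partition the functions $F$ according to whether $c^F\in\cZ$, and apply
Facts~\ref{f.omega}(\ref{f.strong}) and (\ref{f.club}).

For \ref{a.abs}, let $c^F\in\cC_\sigma$ and let $d_m\colon\omega_1\to\omega_1$ be increasing
for each $m$. Let $E$ be the club of ordinals closed under all the $d_m$. Define an
increasing map $d\colon I\to I$ by
\[
d(\alpha,m,\beta)=
\begin{cases}
(\alpha,m,d_m(\beta))&\text{if }\alpha\in E,\\
(\alpha,m,\beta)&\text{otherwise.}
\end{cases}
\]
Then $F\circ d$ is a function of the correct type into $C_\sigma$. Since
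$\lambda_m\in j(E)$, we have $c^{F\circ d}_m=c^F_m\circ(j(d_m)\res\lambda_m)$ for every $m$.
So this refinement of $c^F$ belongs to $\cC_\sigma$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{t.no}]
Apply Theorem~\ref{t.frames}, using Lemma~\ref{l.omega} for (1) and Lemma~\ref{l.ind} for
(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
In $L(\R)$ the cardinal $\Theta$ is regular. For (1), use Theorem~\ref{t.cjt}(B) if
$\cof(\kappa)>\omega$, and Theorem~\ref{t.yes}(1) if $\cof(\kappa)=\omega$. For (2), combine
Theorem~\ref{t.yes}(1) with Theorem~\ref{t.no}(2), which applies because $\AD^+$ holds in
$L(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cjt} W.~Chan, S.~Jackson and N.~Trang, \emph{Almost disjoint families under
determinacy}, Adv. Math. \textbf{437} (2024), 109410.

\bibitem{eh} P.~Erd\H os and S.~H. Hechler, \emph{On maximal almost-disjoint families over
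singular cardinals}, Infinite and Finite Sets, North-Holland, 1975.

\bibitem{hlz} J.~He, J.~Luo and S.~Zhang, \emph{Ramsey property and pathological sets: almost
disjointness, independence and other maximal objects}, arXiv:2604.26570.

\bibitem{hs} H.~Horowitz and S.~Shelah, \emph{On the definability of mad families of vector
spaces}, arXiv:1811.03753.

\bibitem{jackson} S.~Jackson, \emph{Structural consequences of AD}, Handbook of Set Theory,
Springer, 2010, 1753--1876.

\bibitem{kechris-dc} A.~S. Kechris, \emph{The axiom of determinacy implies dependent choices
in $L(\R)$}, J. Symbolic Logic \textbf{49} (1984), 161--173.

\bibitem{kkmw} A.~S. Kechris, E.~M. Kleinberg, Y.~N. Moschovakis and W.~H. Woodin, \emph{The
axiom of determinacy, strong partition properties and nonsingular measures}, Cabal Seminar
77--79, Lecture Notes in Math. 839, Springer, 1981.

\bibitem{kks} M.~Kojman, W.~Kubi\'s and S.~Shelah, \emph{On two problems of Erd\H os and
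Hechler: new methods in singular madness}, Proc. Amer. Math. Soc. \textbf{132} (2004),
3357--3365.

\bibitem{larson} P.~B. Larson, \emph{Extensions of the Axiom of Determinacy}, University
Lecture Series 78, Amer. Math. Soc., 2023.

\bibitem{mathias} A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12}
(1977), 59--111.

\bibitem{moschovakis} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition,
Amer. Math. Soc., 2009.

\bibitem{nn} I.~Neeman and Z.~Norwood, \emph{Happy and mad families in $L(\R)$}, J. Symbolic
Logic \textbf{83} (2018), 572--597.

\bibitem{pnas} D.~Schrittesser and A.~T\"ornquist, \emph{The Ramsey property implies no mad
families}, Proc. Natl. Acad. Sci. USA \textbf{116} (2019), 18883--18887.

\bibitem{st} D.~Schrittesser and A.~T\"ornquist, \emph{The Ramsey property and higher
dimensional mad families}, arXiv preprint, 2020.

\bibitem{solovay} R.~M. Solovay, \emph{A model of set-theory in which every set of reals is
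Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{solovay-coding} R.~M. Solovay, \emph{A $\Delta^1_3$ coding of the subsets of
$\omega_\omega$}, Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978.

\bibitem{toernquist} A.~T\"ornquist, \emph{Definability and almost disjoint families}, Adv.
Math. \textbf{330} (2018), 61--73.

\end{thebibliography}

\end{document}
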